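# Turning points and instability thresholds in a periodically driven nonlinear disordered chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete nonlinear Schrödinger chain with random on-site potential, driven at one end. For every disorder strength and almost every frequency in the Anderson band we prove three results. 1) The first turning point of the stationary response stays at nonzero amplitude in the infinite chain. The frequencies for which it lies below $a$ have measure asymptotic to $a^{2/3}$ times an explicit sum over Anderson modes. 2) The response is nevertheless linearly unstable at arbitrarily small amplitudes. The largest growth rate below amplitude $a$ is $\exp(-a^{-2+o(1)})$, and a chain of $N$ sites first becomes unstable at amplitude $N^{-1/2+o(1)}$. 3) For a generic ramp, however small its final amplitude, the solution does not converge to the stationary response in the slow limit. Thus the turning-point threshold of the infinite chain is positive, while its strict adiabatic threshold is zero.

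---

In a linear chain with random on-site energies all eigenmodes are exponentially localized. For almost every frequency, a periodic force applied at one end excites only a region near that end. The eigenfrequencies are nevertheless dense in the band. A nonlinearity makes them depend on the driving amplitude, so that raising the amplitude sweeps the system through infinitely many resonances, most of them extremely weak.

The purpose of this paper is to decide which thresholds survive these resonances. For undriven random lattices, localized periodic solutions were constructed by Albanese and Fröhlich [2], and quasiperiodic ones by Bourgain and Wang and by Liu and Wang [3]. Kopidakis and Aubry studied the periodic ones through the *nonlinear response manifold* (NLRM), the set of stationary responses to a local force [4]. Johansson, Kopidakis, Lepri and Aubry [1] applied this tool to driven disordered chains and identified the adiabatic transmission threshold with the first turning point (TP) of the NLRM. From simulations and the finite slope of the NLRM at the origin, they concluded that this threshold stays nonzero in an infinite chain. They left a rigorous treatment open. By contrast, Tietsche and Pikovsky [5] found, in a related model with open ends, a critical nonlinearity that decreases with the length. Later numerical work treated short damped structures [6].

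We prove that the TP threshold is positive and find the exact law of its small values. We then show that the stationary state loses stability long before the TP. The mechanism is a collision of modes of opposite Krein signature, familiar from breathers and dark solitons [7]. Related instabilities have been predicted for diffusive Kerr media [8]. That a complex linearized spectrum obstructs adiabatic following was pointed out in [9], whereas rigorous nonlinear adiabatic theorems such as [10] assume a spectral gap. What is new here is the proof that such collisions occur at arbitrarily small driving in a dense point spectrum, together with the sharp exponents.

We use the discrete nonlinear Schrödinger (DNLS) chain of [1] with unit coupling. Let $\omega$ be the driving frequency and put $E=-\omega$. In the rotating frame,

$$
i\dot\phi=(H-E)\phi-|\phi|^2\phi+A\delta_0,\qquad (H\phi)_n=V_n\phi_n-\phi_{n+1}-\phi_{n-1}. \tag{1}
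$$

Here $n\ge0$, $\phi_{-1}=0$, and the $V_n$ are independent and uniform in $[-V,V]$, with $V>0$ arbitrary. The band is $\Sigma=[-2-V,2+V]$. A label $N$ refers to the chain restricted to $0\le n<N$, whose vectors and operators are extended by zero.

The normalized Anderson modes are $u_j$, with simple eigenvalues $\lambda_j$ and $u_j(0)>0$. Let $P_n(z)$ solve the recurrence $HP=zP$ with $P_{-1}=0$ and $P_0=1$, so that $u_j(n)=u_j(0)P_n(\lambda_j)$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $|\cdot|$ applied to a set is Lebesgue measure. Positive constants $C,c$ may depend on the realization, on $E$ and on a small exponent $\varepsilon$, but not on amplitudes, lengths or running indices.

We need five known facts about the linear problem.

**(a)** On the line, the half-line or any finite interval, the modes are almost surely complete and $\mathbb E\sum_j|u_j(n)u_j(m)|\le Ce^{-\mu|n-m|}$. Here $C,\mu>0$ depend only on $V$ [11].

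**(b)** The Lyapunov exponent $\gamma(z)$ is continuous and positive. For fixed real $E$, almost surely one solution of the recurrence decays with exponent $\gamma(E)$, and all independent ones grow with this exponent. Almost surely every $u_j$ decays with exponent $\gamma(\lambda_j)$ [12].

**(c)** Almost surely $\limsup n^{-1}\ln|P_n(z)|\le\gamma(z)$ for all complex $z$ [13]. By Hartogs' lemma, $|P_n(z)|\le Ce^{(\gamma(z)+\varepsilon)n}$ uniformly on compact sets.

**(d)** A chain of $L$ sites has two or more eigenvalues in an interval $I$ with probability at most $C(L|I|)^2$ [14].

**(e)** On the line, $\mathbb E\|1_I(H)\delta_0\|_{\ell^2}^2\ge c|I|$ for intervals $I$ in a fixed compact subset of the interior of $\Sigma$ [15].

Fix $\kappa=\frac18\min(\mu,\min_{\mathbb R}\gamma)$. Let $X_\theta$ be the space with norm $\|v\|_\theta=\sup_ne^{\theta n}|v_n|$, and define

$$
r_j=\sum_n e^{-2\kappa n}|u_j(n)|,\qquad b_j=r_j\|u_j\|_\kappa,\qquad M(z)=\sum_j\frac{b_j}{|\lambda_j-z|}.
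$$

Whenever $M(z)<\infty$, the operator $G(z)=\sum_j(\lambda_j-z)^{-1}u_j\langle u_j,\cdot\rangle$ inverts $H-z$. It maps $X_{2\kappa}$ to $X_\kappa$ with norm at most $M(z)$. Normalization of $u_j$ gives $u_j(0)\le r_j\le Cb_j$.

**Lemma 1.** *Almost surely the modes can be numbered $j=1,2,\dots$ so that:*

*(i) $b_j\le Ce^{-cj}$ and $u_j(0)\ge e^{-Cj}$;*

*(ii) $|\lambda_j-\lambda_k|\ge c\max(j,k)^{-5}$ for $j\ne k$;*

*(iii) for $0<\varepsilon<1$, all large $L$, and all $y$ in a fixed compact subset of the interior of $\Sigma$, some $k\le CL$ satisfies $|\lambda_k-y|\le L^{-1+\varepsilon}$.*

*Proof.* The arguments for (i) and (ii) follow [16]. By (a), the sum $\sum_{n,m,j}(1+m)^{-2}e^{4\kappa|n-m|}|u_j(n)u_j(m)|$ has finite mean. Each mode has a site $x_j$ with $|u_j(x_j)|\ge 1/(2+2x_j)$. Hence

$$
|u_j(n)|\le C(1+x_j)^3e^{-4\kappa|n-x_j|}. \tag{2}
$$

For large $L$, each mode with $x_j\le L$ has at least half its weight in $[0,2L]$. So there are at most $4L+2$ such modes. The modes with $x_j>L$ have total weight $o(1)$ in $[0,L/2]$, so by completeness at least $L/2-1$ modes have $x_j\le L$. Ordering by $x_j$ therefore makes $j$ comparable to $1+x_j$. Now (2) gives $b_j\le C(1+x_j)^6e^{-\kappa x_j}$, and $|P_n(\lambda_j)|\le C^n$ gives the lower bound on $u_j(0)$.

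Suppose two modes with centres in $[0,L]$ have eigenvalues within $L^{-5}$ of each other. Truncating them shows that the chain $[0,2L]$ has two eigenvalues in an interval of length $4L^{-5}$. By (d) and a covering by $O(L^5)$ intervals, this has probability $O(L^{-3})$. The Borel–Cantelli lemma gives (ii).

For (iii), put $\delta=L^{-1+\varepsilon}/5$ and $\ell=\lceil L^{\varepsilon/2}\rceil$. On the line, let $v=1_{[y-\delta,y+\delta]}(H)\delta_0$. Since $\|v\|_{\ell^2}\le1$, fact (e) gives $\|v\|^2_{\ell^2}\ge c\delta$ with probability at least $c\delta$. By (a), the part of $v$ outside $[-\ell,\ell]$ has norm at most $\delta^2$, except with probability $Ce^{-\mu\ell}\delta^{-4}$. Thus, with probability at least $c\delta/2$, there is a unit vector $v'$ supported in $[-\ell,\ell]$ with $\|(H-y)v'\|_{\ell^2}\le2\delta$.

This event depends only on the potential in $[-\ell,\ell]$. The probability that it fails in each of $L/(3\ell)$ disjoint blocks of $[1,L]$ is at most $\exp(-cL^{\varepsilon/2})$. This is summable over $L$ and over a grid of values of $y$ with spacing $\delta$. Finally, such a $v'$ has spectral weight at least $3/4$ within $4\delta$ of $y$, while by (2) the modes with $x_k>2L$ carry weight $o(1)$. ∎

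Consider first a *single Anderson mode*, $\phi=\rho u_j$, and put $q_j=\sum_nu_j(n)^4$. Projecting (1) on $u_j$ gives the stationary equation

$$
(\lambda_j-E)\rho-q_j\rho^3=-Au_j(0).
$$

This is the single oscillator of [1] with modified coefficients. It has a TP only for $\lambda_j>E$, and that TP lies below $a$ when

$$
0<\lambda_j-E\le d_j\,a^{2/3},\qquad d_j=3\left(\frac{q_j\,u_j(0)^2}{4}\right)^{1/3}. \tag{3}
$$

We will show that these windows, although dense, add up to the exact answer.

For the full chain and $M(E)<\infty$, real stationary states in $X_\kappa$ solve

$$
\Phi=G(E)(\Phi^3-A\delta_0). \tag{4}
$$

Let $A_{\rm th}(E)$ be the supremum of those $a$ for which (4) has a $C^1$ branch $\Phi(A)$ on $[0,a)$ with $\Phi(0)=0$. It is the first amplitude at which the NLRM ceases to be a smooth graph over $A$. We put $A_{\rm th}=0$ if $M(E)=\infty$.

The branch is unique. Indeed, $(H-E-3\Phi^2)\Phi'=-\delta_0$. Pairing this with a null vector of $H-E-3\Phi^2$ shows that the null vector vanishes at $n=0$, and hence everywhere. Since $G\Phi^2$ is compact on $X_\kappa$, the operator $1-3G\Phi^2$ is invertible along the branch, and the implicit function theorem applies.

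**Theorem 1.** *For almost every realization, $A_{\rm th}(E)>0$ outside a set of Hausdorff dimension zero. For every interval $I$ whose end points are not eigenvalues,*

$$
\lim_{a\to0}\;a^{-2/3}\,\bigl|\{E\in I:A_{\rm th}(E)\le a\}\bigr|=\sum_{\lambda_j\in I}d_j<\infty. \tag{5}
$$

*Up to measure $o(a^{2/3})$, these thresholds are nondegenerate TPs. For almost every $E$, moreover, $\liminf_{N\to\infty} A^N_{\rm th}\ge A_{\rm th}$, and $\|\Phi^N-\Phi\|_\kappa=O(e^{-\kappa N/2})$ uniformly on compact subsets of $[0,A_{\rm th})$.*

*Proof.* If $A^2M^3\le1/24$, the right side of (4) is a contraction of the ball $\|\Phi\|_\kappa\le2AM$, with Lipschitz constant at most $1/2$. Hence

$$
A_{\rm th}\ge(24M^3)^{-1/2},\qquad \Phi=-Ag+O(A^3),\qquad g=G(E)\delta_0. \tag{6}
$$

If $M(E)=\infty$, then $E$ is an eigenvalue or $|E-\lambda_j|\le\sqrt{b_j}$ for infinitely many $j$. By Lemma 1(i), such $E$ form a set of dimension zero.

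Let $M_J$ be the part of $M$ with $j>J$, and let $S_J=\sum_{j>J}\sqrt{b_j}$. If $M_J(z)\ge t$, then $|\lambda_j-z|\le S_J\sqrt{b_j}/t$ for some $j>J$. Therefore

$$
|\{E:M_J(E)\ge t\}|\le2S_J^2/t. \tag{7}
$$

Put $h=a^{1/3}$ and $K=\max(3,10\sum_jb_j)$, and fix $J$. Suppose that $|E-\lambda_j|\ge Kh^2$ for all $j\le J$ and that $M_J<1/(10h^2)$. Then $M\le1/(5h^2)$, so $A_{\rm th}>a$ by (6). Thus, by (7), outside the $J$ windows $|E-\lambda_j|<Kh^2$ the set in (5) has measure at most $20S_J^2h^2$.

Inside the $j$th window write $E=\lambda_j-h^2d$, $A=h^3\alpha$ and $\Phi=h\psi$. Decompose $\psi=\rho u_j+\chi$ with $\chi\perp u_j$. A superscript $(j)$ will mean that mode $j$ is omitted. Equation (4) becomes

$$
\alpha\,u_j(0)=\langle u_j,\psi^3\rangle-d\rho,\qquad \chi=h^2G^{(j)}(E)(\psi^3-\alpha\delta_0). \tag{8}
$$

We claim that $h^2M^{(j)}(\lambda_j-h^2d)\to0$ in measure on $|d|\le K$. Any finite number of its terms tends to zero uniformly. By (7), the terms beyond index $J'$ exceed $\varepsilon$ only on a set of $d$ of measure at most $2S_{J'}^2/\varepsilon$, which is small for large $J'$. This proves the claim.

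Insert the first equation of (8) into the second and regard $\rho$ as the parameter. When $h^2M^{(j)}$ is small, this is a contraction for $\chi$ in the unit ball, for $\rho$ in any given compact interval. The solution and its first two $\rho$-derivatives are $O(h^2M^{(j)})$. So, uniformly in $|d|\le K$,

$$
\alpha(\rho)\longrightarrow\frac{q_j\rho^3-d\rho}{u_j(0)}\quad\text{in }C^2\text{ on compact intervals, as }h^2M^{(j)}\to0 .
$$

For $d<0$ the limit has positive derivative, so the branch extends beyond $\alpha=1$. For $d>0$ the branch ends at a nondegenerate maximum of $\alpha$, whose height tends to $(d/d_j)^{3/2}$. Both conclusions are uniform for $d$ away from $0$. The $j$th window therefore contributes $(d_j+o(1))h^2$. Letting $h\to0$ and then $J\to\infty$ proves (5). The sum converges by Lemma 1(i).

For the finite chain write $\gamma=\gamma(E)$ and $P_n=P_n(E)$. For almost every realization and $E$, fact (b) gives, for large $n$,

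$$
|g_n|\le Ce^{-(\gamma-\kappa/8)n},\qquad ce^{(\gamma-\kappa/8)n}\le|P_n|\le Ce^{(\gamma+\kappa/8)n}.
$$

The lower bound concerns a single component and needs a further remark. In $P_{n+1}/P_n=V_n-E-P_{n-1}/P_n$ the last term is independent of $V_n$. By Borel–Cantelli, $|P_{n+1}|\ge n^{-2}|P_n|$ for large $n$, so the growth of the pair $(P_n,P_{n+1})$ implies that of $P_{n+1}$.

The usual Wronskian formulas are

$$
G(n,m)=P_{\min(n,m)}\,g_{\max(n,m)},\qquad G_N(n,m)=G(n,m)-\frac{g_N}{P_N}P_nP_m\quad(n,m<N).
$$

In particular,

$$
|G(n,m)|\le Ce^{-\gamma|n-m|+\kappa(n+m)/8}. \tag{9}
$$

Summing geometric series, with $\gamma\ge8\kappa$, gives $\|G_N-G\|_{X_{2\kappa}\to X_\kappa}\le Ce^{-\kappa N/2}$. The implicit function theorem along the branch proves the last assertion. ∎

Thus the limit $N\to\infty$ does not destroy the TP threshold, as anticipated in [1]. Equation (5) adds that every subinterval of the band contains a set of positive measure on which the threshold is below any given $a$.

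We now turn to the *stability* of the branch. Put $W=\Phi^2$. A perturbation of $\phi$ and its complex conjugate evolve together according to $i\dot v=\mathcal Bv$, where

$$
\mathcal B=\begin{pmatrix}H-E-2W&-W\\ W&-(H-E)+2W\end{pmatrix}.
$$

This is a compact perturbation of a self-adjoint operator on $\ell^2\oplus\ell^2$. Its nonreal spectrum consists of isolated eigenvalues of finite multiplicity, which can accumulate only on the real axis. For $v=(\xi,\zeta)$ the eigenvalue problem reads

$$
(H-E-z)\xi=W(2\xi+\zeta),\qquad (H-E+z)\zeta=W(\xi+2\zeta). \tag{10}
$$

Let $\Gamma(A)=\max\operatorname{Im}\operatorname{spec}\mathcal B$ be the growth rate. Let $A^N_{\rm in}$ be the infimum of the unstable amplitudes on the branch of the finite chain, or $A^N_{\rm th}$ if there are none.

The relevant resonance is $\lambda_j+\lambda_k\approx2E$. A mode $j$ near the driven end is shifted by an amount of order $a^2$. It finds a partner $k$ within a distance of order $a^{-2}$, and the coupling between them is exponentially small in this distance. The next theorem makes this picture exact.

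**Theorem 2.** *For almost every realization, almost every $E\in\Sigma$ and every $\varepsilon>0$, all sufficiently small $a$ satisfy*

$$
\exp(-a^{-2-\varepsilon})\le\sup_{A\le a}\Gamma(A)\le\exp(-a^{-2+\varepsilon}), \tag{11}
$$

*and all sufficiently large $N$ satisfy $A^N_{\rm in}\le N^{-1/2+\varepsilon}$. Conversely, if $E$ is drawn uniformly from $\Sigma$, then*

$$
\lim_{t\to0}\limsup_{N\to\infty}{\rm Prob}\bigl(A^N_{\rm in}\le tN^{-1/2}\bigr)=0 .
$$

Throughout the proof we use that, by Borel–Cantelli, almost every $E$ satisfies for every $\varepsilon>0$

$$
|\lambda_j+\lambda_k-2E|\ge c\,j^{-2}k^{-1-\varepsilon}\qquad(j\le k). \tag{12}
$$

*Proof that instabilities are weak.* Let (10) hold with $\operatorname{Im}z>0$ and $A$ small. Then $\operatorname{Im}z\le3\|W\|_0\le CA^2$. Take the Hermitian products of the two equations with $\xi$ and $\zeta$, and add them. The imaginary part gives $\|\xi\|_{\ell^2}=\|\zeta\|_{\ell^2}$.

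Now expand each equation in Anderson modes, using $\|Wu_l\|_{\ell^2}\le CA^2b_l$. This gives

$$
\|\xi\|_{\ell^2}\le CA^2M(E+z)\|\xi\|_{\ell^2},\qquad \|\zeta\|_{\ell^2}\le CA^2M(E-z)\|\zeta\|_{\ell^2}.
$$

So both $M(E+z)$ and $M(E-z)$ are at least $cA^{-2}$.

The modes with index above $L=\lceil C\ln(1/\operatorname{Im}z)\rceil$ contribute at most $1$ to these sums. By the argument for (7), there are $j,k\le L$ with $|\lambda_j-E-z|\le CA^2\sqrt{b_j}$ and $|\lambda_k-E+z|\le CA^2\sqrt{b_k}$. Hence

$$
|\lambda_j+\lambda_k-2E|\le CA^2\bigl(\sqrt{b_j}+\sqrt{b_k}\bigr). \tag{13}
$$

The right side decays exponentially in $\min(j,k)$. Comparison with (12) gives $L^{1+\varepsilon}\ge cA^{-2}$. Since $\varepsilon$ is arbitrary, this proves the upper bound in (11).

For the finite chain, the constants in Lemma 1(i) are controlled by a random variable whose mean is bounded uniformly in $N$. By Theorem 1 and its proof, $A^N_{\rm th}\ge c$ and $\|W_N\|_{2\kappa}\le CA^2$ for large $N$ and small $A$. Outside an event of arbitrarily small probability, all these constants are bounded by a fixed number. An instability at $A\le2tN^{-1/2}$ then forces (13), for the modes of the finite chain, with some $j,k\le N$. The values of $E$ for which this can happen have measure at most $Ct^2N^{-1}\sum_{j,k\le N}(\sqrt{b_j}+\sqrt{b_k})\le Ct^2$. This proves the last assertion of Theorem 2. ∎

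To produce an instability we must know that the coupling between the colliding modes does not cancel.

**Lemma 2.** *For almost every realization and almost every $E\in\Sigma$, there is a mode $j$ such that $|\lambda_j-E|<1$, the point $y=2E-\lambda_j$ lies in the interior of $\Sigma$, and*

$$
f=\sum_nu_j(n)\,g_n^2\,P_n(y)\ne0 .
$$

*Moreover, for small $A$ and all $\lambda$ near $y$,*

$$
W_n\,|P_n(\lambda)|\le CA^2e^{-2\kappa n}. \tag{14}
$$

*Proof.* Choose $0<r<1$ so that $\gamma$ changes by at most $\kappa/4$ within distance $2r$ of any point of $\Sigma$. For each $j$ consider, in the half-disc $|z-\lambda_j|<r$, $\operatorname{Im}z>0$, the function

$$
f_j(z)=\sum_nu_j(n)\,g_n(z)^2\,P_n(2z-\lambda_j),\qquad g(z)=G(z)\delta_0 .
$$

By (b) and (c), $|u_j(n)P_n(2z-\lambda_j)|\le C_je^{\kappa n}$. The terms of $f_j$ are therefore bounded by $C_jM(z)^2e^{-\kappa n}$, and $f_j$ is analytic.

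As $z\to\lambda_j$ vertically, $(\lambda_j-z)g(z)\to u_j(0)u_j$ in $X_\kappa$ by dominated convergence. Hence $(\lambda_j-z)^2f_j(z)\to u_j(0)q_j\ne0$, and $f_j$ is not identically zero.

If $M(E)<\infty$ and $z\to E$ nontangentially, then $|\lambda_l-z|\ge c|\lambda_l-E|$ for all $l$. So $g(z)\to g(E)$ in $X_\kappa$, and $f_j(z)\to f_j(E)$. By the Lusin–Privalov theorem [17], a nonzero analytic function cannot have nontangential limit zero on a set of positive measure. Thus $f_j(E)\neq0$ for almost every $E$ with $|E-\lambda_j|<r$.

Discard the exceptional sets for all $j$. The eigenvalues are dense by Lemma 1(iii), so we may choose $j$ with $|\lambda_j-E|<\min(r,\operatorname{dist}(E,\partial\Sigma))$.

Finally, let $\gamma=\gamma(E)$. By (9), $G(E)$ is bounded from $X_{9\gamma/4}$ to $X_{3\gamma/4}$. Repeating the contraction argument in $X_{3\gamma/4}$ gives $W_n\le CA^2e^{-3\gamma n/2}$. For $|\lambda-y|<r$, fact (c) gives $|P_n(\lambda)|\le Ce^{(\gamma+\kappa/2)n}$. Since $\gamma\ge8\kappa$, (14) follows. ∎

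*Proof that instabilities occur.* We reduce (10) exactly to two modes, tune the amplitude so that they collide, and show that the remaining modes cannot remove the resulting complex eigenvalue.

Fix $j$, $y$ and $f$ as in Lemma 2. Put $w=\sum_nu_j(n)^2g_n^2$, which is positive because $f\ne0$. Let $L=\lceil a^{-2-\varepsilon}\rceil$. Lemma 1(iii), with a sufficiently small exponent, provides a mode $k\le CL$ with

$$
\lambda_k-y=wa^2(1+o(1)). \tag{15}
$$

Here and below $o(1)$ refers to $a\to0$, uniformly in $0\le A\le a$. By (12) and (15), $k\ge c/a$. Hence

$$
e^{-CL}\le u_k(0)\le r_k\le Ce^{-c/a}. \tag{16}
$$

Define $e_+=(u_j,0)$, $e_-=(0,u_k)$ and

$$
\mathcal W=W\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad R(z)=\begin{pmatrix}G^{(j)}(E+z)&0\\0&G^{(k)}(E-z)\end{pmatrix},\qquad T=\mathcal W(1-R\mathcal W)^{-1}.
$$

The operator $\mathcal W$ maps $X_0$ to $X_{2\kappa}$ with norm $O(A^2)$. Thus $T$ exists whenever $R:X_{2\kappa}\to X_0$ has norm $O(1)$. Its matrix elements $T_{++},T_{+-}=T_{-+},T_{--}$ are taken between $e_\pm$.

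For nonreal $z$, the vector

$$
v=(1-R\mathcal W)^{-1}(c_+e_++c_-e_-) \tag{17}
$$

is a nonzero $\ell^2$ solution of (10), provided that $(c_+,c_-)$ is a nonzero null vector of

$$
\mathcal D(z)=\begin{pmatrix}\lambda_j-E-z-T_{++}&-T_{+-}\\-T_{+-}&\lambda_k-E+z-T_{--}\end{pmatrix}. \tag{18}
$$

The poles of $R$ are dense on the real axis. We therefore first keep only the modes $l\le L^2$ in $R$, and mark the resulting quantities by $\circ$. On the disc $|z-(E-\lambda_k)|\le L^{-11}$ we claim that

$$
\|R^\circ\|+\|\partial_zR^\circ\|\le C. \tag{19}
$$

On this disc $E+z=\lambda_j+O(a^2)$ and $E-z=y+O(a^2)$. There are two ranges of $l$.

- For $l\le a^{-1/5}$, Lemma 1(ii) and (12) show that all denominators in $R^\circ$ are at least $cl^{-5}$. These terms contribute at most $C\sum_lb_ll^{10}<\infty$.
- For $a^{-1/5}<l\le L^2$, apply the same two estimates to the pair $(l,k)$. The denominators are at least $cL^{-10}$. These terms contribute at most $CL^{20}\exp(-ca^{-1/5})=o(1)$.

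This proves (19). Consequently $T^\circ$ is analytic on the disc and real for real $z$. The Neumann series and (6) give

$$
T^\circ_{++}=2wA^2+O(A^4),\qquad T^\circ_{--}=O(r_k),\qquad \partial_zT^\circ_{++},\ \partial_zT^\circ_{--}=O(A^4). \tag{20}
$$

The off-diagonal element is exponentially small, so it needs a relative error bound. Since $u_k(n)=u_k(0)P_n(\lambda_k)$, the bound (14) gives $\|\mathcal We_-\|_{2\kappa}\le CA^2u_k(0)$. Writing $T^\circ=(1-\mathcal WR^\circ)^{-1}\mathcal W$, we obtain

$$
T^\circ_{+-}=\langle u_j,Wu_k\rangle+O(A^4u_k(0))=A^2u_k(0)\,(f+o(1)). \tag{21}
$$

The last step is dominated convergence, using (6), (14) and $\lambda_k\to y$.

By (20), the lower diagonal entry of $\mathcal D^\circ$ has a unique real zero $z_0(A)=E-\lambda_k+O(r_k)$ in the disc, continuous in $A$. At this point, by (15) and (16), the upper diagonal entry equals $wa^2-2wA^2+o(a^2)$. It changes sign on $[a/2,a]$. We fix $A=A_*$ in this interval so that it vanishes.

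Put $\sigma=|f|A_*^2u_k(0)$. By (16), $e^{-CL}\le\sigma\le Ce^{-c/a}$. Write $z=z_0+s$ and restrict to $|s-i\sigma|\le\sigma/2$. This small disc lies inside the previous one, and on it $\operatorname{Im}z\ge\sigma/2$. The omitted modes can now be restored, because

$$
\|R-R^\circ\|\le\frac{C}{\sigma}\sum_{l>L^2}b_l\le Ce^{CL-cL^2}=o(\sigma).
$$

Together with (20) and (21), this gives

$$
\mathcal D=\begin{pmatrix}-s&\mp\sigma\\ \mp\sigma&s\end{pmatrix}+o(\sigma),\qquad \det\mathcal D=-(s^2+\sigma^2)+o(\sigma^2), \tag{22}
$$

where the sign is opposite to that of $f$. On the boundary circle, $|s^2+\sigma^2|\ge3\sigma^2/4$. By Rouché's theorem, $\det\mathcal D$ has a zero $z_*$ in the small disc. Hence $\Gamma(A_*)\ge\sigma/2\ge e^{-CL}$. Since $\varepsilon$ is arbitrary, this proves the lower bound in (11).

It remains to transfer this eigenvalue to the finite chain. Take $a=N^{-1/2+\varepsilon}$, so that $L=o(N)$. Let $z'$ be nonreal, $v\in X_{2\kappa}$ and $\psi=G(z')v$. On $[0,N)$ we have $\psi-G_N(z')v=\psi_NG_N(z')\delta_{N-1}$. Also $\|\psi\|_\kappa\le C\|v\|_{2\kappa}/|\operatorname{Im}z'|$. For bounded $z'$ this gives

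$$
\|G_N(z')-G(z')\|_{X_{2\kappa}\to X_0}\le Ce^{-\kappa N}|\operatorname{Im}z'|^{-2}.
$$

Theorem 1 gives $\|W_N-W\|_{2\kappa}\le Ce^{-\kappa N/2}$. Perform the reduction (17)–(18) for the finite chain, subtracting from its resolvents the same two pole terms as before. On the small disc, $T$ changes by $O(e^{-\kappa N/2}\sigma^{-2})=o(\sigma)$. So (22) still holds, and the finite chain is unstable at $A_*\le N^{-1/2+\varepsilon}$. ∎

We record two properties of the unstable eigenvector $(\xi,\zeta)$ of the infinite chain. By (22), $|c_-|\le2|c_+|$, so (17) gives $\xi_0+\zeta_0=c_+(u_j(0)+o(1))$. Also $z_*=\lambda_j-E+o(1)$. For small $a$, therefore,

$$
\xi_0+\zeta_0\ne0,\qquad|\operatorname{Re}z_*|<1. \tag{23}
$$

Finally we consider the *nonlinear dynamics* under a slowly increasing force, starting from $\phi(0)=0$. Solutions exist globally in $\ell^2$, since their norm grows at a rate of at most $|A(t)|$. Fix a smooth pulse $p\ge0$, not identically zero and supported in $[0,1]$.

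**Theorem 3.** *For almost every realization, almost every $E\in\Sigma$ and every $0<a<A_{\rm th}$, there are $A_*\in(0,a)$ and $\eta>0$ with the following property. Let $F:[0,1]\to[0,a]$ be Lipschitz, with $F(0)=0$ and $F(s_*)=A_*$ for some $s_*<1$. Drive (1) with*

$$
A(t)=F(t/\tau)+\beta\,p(t-s_*\tau),\qquad\beta\in\mathbb R .
$$

*For large $\tau$, the set of $\beta$ for which*

$$
\sup_{0\le t\le\tau}\|\phi(t)-\Phi(F(t/\tau))\|_{\ell^2}\le\eta \tag{24}
$$

*has diameter at most $Ce^{-c\tau}$, where $C,c$ may depend on $F$ and $A_*$.*

*Consequently, for a residual set of smooth ramps with $F(0)=0$, $F(1)=a$ and $F'>0$, and with no pulse, the left side of (24) has limit superior at least $\eta/2$ as $\tau\to\infty$.*

*Proof.* Take $A_*<a$ and $z_*$ from the preceding proof, and let $\mathcal B$ be the linearization at $A_*$. Suppose that $\beta\ne\beta'$ both satisfy (24). The two solutions coincide until $t_*=s_*\tau$. On an interval $[t_*,t_*+c_1\tau]$, with $c_1>0$ independent of $\tau$, both stay within $2\eta$ of $\Phi(A_*)$. Their difference, paired with its complex conjugate, is a vector $Y$ satisfying

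$$
i\dot Y=(\mathcal B+\Xi(t))Y+(\beta-\beta')\,p(t-t_*)\,(\delta_0,-\delta_0),\qquad\|\Xi(t)\|\le C\eta .
$$

By Gronwall's inequality, $Y(t_*+1)=(\beta-\beta')(Y_p+O(\eta))$, where

$$
Y_p=-i\int_0^1e^{-i\mathcal B(1-t)}(\delta_0,-\delta_0)\,p(t)\,dt .
$$

The functional $\Lambda(Y)=\langle\xi,Y_1\rangle-\langle\zeta,Y_2\rangle$ satisfies $\Lambda\mathcal B=z_*\Lambda$. By (23),

$$
\Lambda(Y_p)=-ie^{-iz_*}(\xi_0+\zeta_0)\int_0^1e^{iz_*t}p(t)\,dt\ne0,
$$

because the integral has positive real part.

Choose $\theta\in(0,\operatorname{Im}z_*)$ that is not the imaginary part of a spectral point. Let $\Pi$ be the Riesz projection onto the spectrum with $\operatorname{Im}z>\theta$. Since $\Lambda\Pi=\Lambda$, we have $\Pi Y_p\ne0$. For small $\eta$, the vector $Y(t_*+1)$ therefore lies in a fixed cone $\|(1-\Pi)Y\|\le K'\|\Pi Y\|$, and $\|\Pi Y(t_*+1)\|\ge c|\beta-\beta'|$.

The operator $\mathcal B$ is bounded. So there are equivalent norms and a $\delta>0$ such that $e^{-i\mathcal Bt}$ expands the range of $\Pi$ at rate at least $\theta+\delta$, and its kernel at rate at most $\theta-\delta$. For $\eta$ small in terms of $\delta$ and $K'$, the perturbation $\Xi$ leaves the cone invariant, and $\|\Pi Y\|$ grows at rate at least $\theta$ within it. Since $\|Y\|\le C\eta$ up to time $t_*+c_1\tau$, we obtain $|\beta-\beta'|\le Ce^{-\theta c_1\tau}$. The choice of $\eta$ did not depend on $F$.

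For the last assertion, let $U_m$ be the set of ramps whose deviation, with no pulse, exceeds $\eta/2$ for some $\tau>m$. It is open in the $C^\infty$ topology by continuous dependence. Given $F$ and a large $\tau$, one of the values $\beta=0$ and $\beta=e^{-c\tau/2}$ violates (24). The corresponding ramp $F(s)+\beta p(\tau(s-s_*))$ then belongs to $U_m$, and it tends to $F$ in $C^\infty$ as $\tau\to\infty$. So every $U_m$ is dense, and Baire's theorem applies. ∎

To summarize, the driven random DNLS chain has two thresholds, which separate as its length grows. The first TP stays at nonzero amplitude for almost every frequency, and its small values obey the law (5). This proves and sharpens the conclusion of [1] about the NLRM. The stability threshold instead vanishes as $N^{-1/2+o(1)}$, in probability. In the infinite chain the stationary branch cannot generically be followed to any nonzero amplitude, so the TP is not an adiabatic threshold in the strict sense.

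There is no conflict with the simulations of [1], which used ramp times of about $10^2$ to $10^3$. The growth rates (11) suggest, although we have not proved it, that at amplitude $a$ the instabilities become visible only when $\ln\tau$ is of order $a^{-2}$. The coexistence of the two thresholds also suggests how a size-independent TP [1] can be reconciled with a critical nonlinearity that decreases with size [5]. The open-ended model of [5] is not covered by our proofs, nor is the Fermi–Pasta–Ulam chain of [1]. The departure $\eta$ in Theorem 3 is independent of the ramp time but may be very small. Whether it leads to sustained energy transmission remains open.
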